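\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\ts}{\mathfrak t}
\newcommand{\C}{\mathcal C}
\newcommand{\Ca}{\mathcal C_{\mathrm{alt}}}
\newcommand{\Cq}{\mathcal C_{\mathrm{qa}}}

\begin{document}
\title{Quasi--alternating knots which are not concordant to alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the smooth concordance group, the quasi--alternating knots have infinite rank
modulo the alternating knots. We also show that a quasi--alternating Montesinos knot of
square--free determinant is concordant to an alternating knot only if it is itself alternating.
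\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{s:intro}

The concordance classes of alternating knots form a subgroup $\Ca$ of the smooth concordance
group $\C$. On this subgroup many of the invariants coming from Floer and Khovanov homology,
among them $\tau$, $s$, $\delta$ and $\Upsilon$, are determined by the signature. This is the usual
way to prove that a knot is not concordant to any alternating knot, and Friedl, Livingston and
Zentner~\cite{FLZ} used it to show that $\C/\Ca$ has infinite rank. The quasi--alternating knots of
Ozsv\'ath and Szab\'o~\cite{OS05} give a subgroup $\Cq\supseteq\Ca$ on which the same invariants are
again determined by the signature~\cite{MO,LO,OSS}. Moreover, the branched double cover
$\Sigma(K)$ of a quasi--alternating knot, like that of an alternating knot, is an $L$--space and
bounds definite 4--manifolds of both signs~\cite{OS05}. None of these obstructions can therefore
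decide whether every quasi--alternating knot is concordant to an alternating one, and as far as we
know the question has remained open. In this paper we answer it in the negative.
Theorem~\ref{t:main} settles it knot by knot for Montesinos knots of square--free determinant, and
Theorem~\ref{t:rank} shows that $\Cq/\Ca$ has infinite rank.

The statements require some terminology. All manifolds are smooth, compact and oriented. By a
\emph{negative filling} of a rational homology sphere $Y$ we mean a negative definite 4--manifold
$X$ with $b_1(X)=0$ and $\partial X=Y$. By~\cite{OS03a}, every Spin$^c$ structure $\ts$ on $X$
satisfies
\begin{equation}\label{e:OS}
c_1(\ts)^2+b_2(X)\leq 4\,d(Y,\ts|_Y).
\end{equation}
The correction term $d$ is additive under connected sums, changes sign with the orientation, and
vanishes on Spin$^c$ structures which extend over a rational homology ball.

\begin{defn}\label{d:sharp}
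A negative filling $X$ of $Y$ is \emph{sharp at} $\s\in\mathrm{Spin}^c(Y)$ if equality holds
in~\eqref{e:OS} for some extension $\ts$ of $\s$. It is \emph{sharp} if it is sharp at every $\s$.
\end{defn}

Given $e_0\in\Z$ and $r_1,\ldots,r_k\in\Q\cap(0,1)$, let $Y(e_0;r_1,\ldots,r_k)$ be the Seifert
fibered boundary of the star--shaped plumbing of spheres whose central weight is $e_0$ and whose
$l$--th leg has weights $-a^l_1,\ldots,-a^l_{n_l}$, where
\[
\frac1{r_l}=[a^l_1,\ldots,a^l_{n_l}]:=a^l_1-\frac{1}{a^l_2-\cdots},\qquad a^l_t\geq2.
\]
The plumbing is negative definite exactly when $e_0+\sum r_l<0$. Reversing orientation gives
$Y(-e_0-k;1-r_1,\ldots,1-r_k)$. We shall use two results of Ozsv\'ath and Szab\'o:
\begin{itemize}
\item[(S1)] a negative definite plumbing of this form is sharp~\cite[Corollary~1.5]{OS03b};
\item[(S2)] the branched double cover of a non--split alternating link has a sharp negative
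filling~\cite[Theorem~3.4]{OS05}.
\end{itemize}

\begin{defn}\label{d:deficient}
An oriented 3--manifold is \emph{of deficient type} if it is orientation preserving diffeomorphic to
$Y(1-k;r_1,\ldots,r_k)$ with $k\geq3$ and $r_1+\cdots+r_k<k-1$.
\end{defn}

The $L$--spaces among the manifolds $Y(e_0;r_1,\ldots,r_k)$ were determined in~\cite{LS} (see
also~\cite[Section~1]{LL}). We only need the following consequence:
\begin{itemize}
\item[(L)] if $k\geq 3$ and $Y(e_0;r_1,\ldots,r_k)$ is an $L$--space then, possibly after reversing
its orientation, either $e_0\leq-k$ or it is of deficient type.
\end{itemize}
When $e_0\leq-k$ the corresponding Montesinos links are alternating, because they can be drawn with
all their rational tangles of the same sign.

Our examples come from the manifolds of deficient type
\[
Y_n:=Y\left(-2;\tfrac12,\tfrac23,\tfrac1n\right),\qquad n\geq3\text{ odd},\qquad |H_1(Y_n)|=5n-6.
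\]
We have $Y_n=\Sigma(K_n)$, where $K_n$ is the pretzel knot $P(2,3,-n)$ with a suitable choice of
chirality. Each $K_n$ is quasi--alternating~\cite{CK}. Recall that a 3--manifold whose first homology
has odd order carries a unique spin structure, and that this is its only Spin$^c$ structure with
$c_1=0$. In Section~\ref{s:existence} we prove:

\begin{thm}\label{t:existence}
For every odd $n\geq3$, each of $Y_n$ and $-Y_n$ has a negative filling which is sharp at the spin
structure.
\end{thm}

In Section~\ref{s:nonexistence} we combine Donaldson's theorem with the analysis of complementary
legs due to Lecuona and Lisca~\cite{LL} and obtain the following obstruction.

\begin{thm}\label{t:nonexistence}
Let $Y$ be of deficient type.
\begin{enumerate}
\item $-Y$ has no sharp negative filling.
\item Suppose that $|H_1(Y)|$ is square--free. Let $Y'$ be a rational homology sphere with a sharp
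negative filling. Let $Y''$ be a rational homology sphere such that $|H_1(Y'')|$ is odd and coprime to
$|H_1(Y)|$, and which has a negative filling that is sharp at the spin structure. Then $Y\#Y'\#Y''$
bounds no rational homology ball.
\end{enumerate}
\end{thm}

The main results now follow quickly.

\begin{thm}\label{t:main}
Let $K$ be a Montesinos knot of square--free determinant which is quasi--alternating or, more
generally, such that $\Sigma(K)$ is an $L$--space. The following are equivalent:
\begin{enumerate}
\item $K$ is alternating;
\item $K$ is concordant to an alternating knot;
\item $K$ has finite order in $\C/\Ca$;
\item neither $\Sigma(K)$ nor $-\Sigma(K)$ is of deficient type.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Since 2--bridge knots are alternating,
$(4)\Rightarrow(1)$ follows from (L). Suppose that (3) holds and (4) fails. After mirroring, we may
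assume that $Y=\Sigma(K)$ is of deficient type and that $mK$ is concordant to an alternating knot $J$
for some $m\geq1$. Let $Y'$ be the connected sum of $-\Sigma(J)$ with $m-1$ copies of $Y$. It has a
sharp negative filling by (S1) and (S2), and $Y\#Y'$ bounds the double cover of $B^4$ branched along
a slice disk, which is a rational homology ball. This contradicts Theorem~\ref{t:nonexistence}(2)
with $Y''=S^3$.
\end{proof}

\begin{thm}\label{t:rank}
The quasi--alternating knots $K_n$ for which $5n-6$ is prime are linearly independent in $\C/\Ca$.
In particular, $\Cq/\Ca$ contains a free abelian subgroup of infinite rank.
\end{thm}

\begin{proof}
The numbers $5n-6$ with $n\geq 3$ odd are the positive integers congruent to $9$ modulo $10$, so
infinitely many of them are prime. Suppose that a finite sum $\sum m_nK_n$ of the knots in the
statement is concordant to an alternating knot $J$, and that $m_p\neq0$. Changing all signs if
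necessary, we assume $m_p>0$. Set
\[
Y=Y_p,\qquad Y'=(m_p-1)Y_p\,\#\,(-\Sigma(J)),\qquad Y''=\mathop{\#}_{n\neq p}m_nY_n.
\]
By (S1), (S2) and Theorem~\ref{t:existence}, these manifolds satisfy the hypotheses of
Theorem~\ref{t:nonexistence}(2). Their connected sum bounds a rational homology ball, which is a
contradiction.
\end{proof}

Part (1) of Theorem~\ref{t:nonexistence} has no hypothesis on the homology. Together with (L) and
(S2) it gives:

\begin{cor}\label{c:sharp}
An $L$--space which is Seifert fibered over $S^2$ has sharp negative fillings with both orientations
if and only if it is the branched double cover of an alternating link.\qed
\end{cor}

We close the introduction with some examples and some comments on the method. The knot $8_{21}$ is
quasi--alternating, has determinant $15$, and its branched double cover is
$\pm Y(-2;\frac12,\frac13,\frac13)$. By Theorem~\ref{t:main} it has infinite order in $\C/\Ca$. The
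same holds for the quasi--alternating knots $9_{43}$, $9_{44}$ and $9_{45}$, whose determinants are
$13$, $17$ and $23$. The hypothesis on the determinant cannot be omitted: $K_3$ is the
non--alternating ribbon knot $8_{20}$, up to mirroring, and has determinant $9$. We do not attempt
here to classify the Montesinos knots of arbitrary determinant which lie in $\Ca$.

Lecuona and Lisca proved that the plumbing lattice of $Y(1-k;r_1,\ldots,r_k)$ embeds in no diagonal
lattice when $r_i+r_j>1$ for all $i\neq j$~\cite[Lemma~3.3]{LL}. Issa~\cite{Is} used their argument to
classify the quasi--alternating Montesinos links. For those links embeddings do exist, so
Donaldson's theorem by itself gives no obstruction. We use the argument of~\cite{LL} instead to find,
in any given embedding, two overlapping legs with $r_i+r_j\leq1$. The new step is
Theorem~\ref{t:covector}, which turns this inequality into a Spin$^c$ structure whose correction term
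is incompatible with the overlap. The principle that gluing sharp 4--manifolds produces vectors
with all coordinates $\pm1$ is due to Greene and his collaborators~\cite{GJ,Gr13,GO}, and
Greene~\cite{Gr10} already showed by an example that the branched double cover of a
quasi--alternating knot need not have a sharp filling. Working with one prime at a time, as we do in
Theorem~\ref{t:nonexistence}(2), is a standard device; see for instance~\cite{GRS}.

Section~\ref{s:existence} contains Theorem~\ref{t:covector} and the proof of
Theorem~\ref{t:existence}. Section~\ref{s:nonexistence} contains the proof of
Theorem~\ref{t:nonexistence}.

\section{Existence of sharp Spin$^c$ structures}\label{s:existence}

In this section we construct Spin$^c$ structures which realize equality in~\eqref{e:OS}. We first
set up the notation for lattices.

Let $Y=Y(1-k;r_1,\ldots,r_k)$ be of deficient type, and let $P$ be its negative definite plumbing.
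We write $\Lambda$ for $H_2(P;\Z)$ with the \emph{opposite} of the intersection form, so that
$\Lambda$ is positive definite. It has a basis consisting of the central vertex $v_0$ and the vertices
$v^l_t$ of the legs, with $v^l_1$ adjacent to $v_0$. We have $v_0\cdot v_0=k-1$ and
$v^l_t\cdot v^l_t=a^l_t$. Adjacent vertices have product $-1$, and all other pairs are orthogonal.

A covector $c\in\Lambda^*$ is \emph{characteristic} if $c(x)\equiv x\cdot x\pmod 2$ for all
$x\in\Lambda$. Since $P$ is simply connected, $c_1$ identifies $\mathrm{Spin}^c(P)$ with the set of
characteristic covectors. Two of them have the same restriction to $Y$ exactly when they differ by
an element of $2\Lambda$. A characteristic covector $c$ is \emph{short} if it has minimal norm in
$c+2\Lambda$, that is, if
\begin{equation}\label{e:short}
x\cdot x-c(x)\geq0\qquad\text{for all }x\in\Lambda.
\end{equation}
By (S1), every short covector realizes equality in~\eqref{e:OS}.

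Given $r\in\Q\cap(0,1)$ with $1/r=[a_1,\ldots,a_n]$, an integer $m$ and
$x=(x_1,\ldots,x_n)\in\Z^n$, put $x_0=m$, $x_{n+1}=0$ and
\[
F_r(m;x):=\sum_{t=0}^n(x_t-x_{t+1})(x_t-x_{t+1}-1)+\sum_{t=1}^n(a_t-2)\,x_t(x_t-1).
\]
Every summand is a non--negative integer, so we can define $D_r(m):=\min_xF_r(m;x)\geq0$. We let
$r=0$ correspond to the empty string, so that $D_0(m)=m(m-1)$. The next computation is a version
of one by N\'emethi~\cite[Section~11]{Ne}; we include a proof.

\begin{lem}\label{l:D}
For every $m\geq0$,
\[
D_r(m+1)=2\sum_{j=1}^m\bigl(j-\lceil rj\rceil\bigr)\qquad\text{and}\qquad
D_r(-m)=2\sum_{j=1}^m\bigl(j-\lfloor rj\rfloor\bigr).
\]
\end{lem}

\begin{proof}
Clearly $D_r(0)=0$, so it is enough to prove that
\begin{equation}\label{e:step}
D_r(m+1)-D_r(m)=2\bigl(m-\lceil rm\rceil\bigr)\qquad\text{for all }m\in\Z.
\end{equation}
We argue by induction on the length of the string, the case $r=0$ being immediate. Write
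$1/r=a_1-r'$, where $r'$ corresponds to the string $(a_2,\ldots,a_n)$. Then
$D_r(m)=\min_{y\in\Z}G(m,y)$, where
\[
G(m,y)=(m-y)(m-y-1)+(a_1-2)y(y-1)+D_{r'}(y).
\]
By the inductive hypothesis,
\[
G(m,y+1)-G(m,y)=2\bigl(1-m+a_1y-\lceil r'y\rceil\bigr)=2\bigl(1-m+\lfloor y/r\rfloor\bigr).
\]
Set $y_0=\lceil rm\rceil$. We have $\lfloor y/r\rfloor\geq m$ for $y\geq y_0$ and
$\lfloor y/r\rfloor\leq m-1$ for $y<y_0$. Hence $y_0$ minimizes both $G(m,\cdot)$ and $G(m+1,\cdot)$,
and the left--hand side of~\eqref{e:step} equals $G(m+1,y_0)-G(m,y_0)=2(m-y_0)$.
\end{proof}

In the next statement the numbers $r_l$ are not assumed to be in any particular order.

\begin{thm}\label{t:covector}
Let $Y(1-k;r_1,\ldots,r_k)$ be of deficient type, and suppose that $r_1+r_2\leq1$. Then there is a
short characteristic covector $c\in\Lambda^*$ such that
\[
c(v^1_1)=v^1_1\cdot v^1_1\qquad\text{and}\qquad c(v^2_1)=-\,v^2_1\cdot v^2_1.
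\]
\end{thm}

\begin{proof}
Define $c$ on the basis by $c(v_0)=k-3$ and
\begin{align*}
c(v^1_1)&=a^1_1, & c(v^1_t)&=a^1_t-2\quad(t\geq2),\\
c(v^2_1)&=-a^2_1, & c(v^2_t)&=2-a^2_t\quad(t\geq2),\\
&& c(v^l_t)&=a^l_t-2\quad(l\geq3,\ t\geq1).
\end{align*}
It is characteristic, and it remains to verify~\eqref{e:short}.

Let $x=mv_0+\sum_{l,t}x^l_tv^l_t$. Write $x^l=(x^l_1,\ldots,x^l_{n_l})$, and put $x^l_0=m$ and
$x^l_{n_l+1}=0$. Then
\[
x\cdot x=\sum_{l=1}^kq_l-m^2,\qquad\text{where}\quad
q_l=\sum_{t=0}^{n_l}(x^l_t-x^l_{t+1})^2+\sum_{t=1}^{n_l}(a^l_t-2)(x^l_t)^2.
\]
Expanding the definition of $F_r$ we find
\begin{align*}
F_{r_1}(1+m;x^1)&=q_1+m-\textstyle\sum_tc(v^1_t)\,x^1_t,\\
F_{r_2}(1-m;-x^2)&=q_2-m-\textstyle\sum_tc(v^2_t)\,x^2_t,\\
F_{r_l}(m;x^l)&=q_l-m-\textstyle\sum_tc(v^l_t)\,x^l_t\qquad(l\geq3).
\end{align*}
The sum of these $k$ expressions is $x\cdot x-c(x)+m(m-1)$. It therefore suffices to show that
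\begin{equation}\label{e:goal}
D_{r_1}(1+m)+D_{r_2}(1-m)+D_{r_3}(m)\geq m(m-1)\qquad\text{for all }m\in\Z.
\end{equation}

Since $r_1+r_2\leq1$, for every $j\geq1$ we have
$\lfloor r_2j\rfloor\leq\lfloor j-r_1j\rfloor=j-\lceil r_1j\rceil$. So, for $m\geq1$,
Lemma~\ref{l:D} gives
\[
D_{r_1}(1+m)+D_{r_2}(1-m)\geq2\sum_{j=1}^{m-1}\bigl(2j-\lceil r_1j\rceil-\lfloor r_2j\rfloor\bigr)
\geq2\sum_{j=1}^{m-1}j=m(m-1).
\]
This proves~\eqref{e:goal} for $m\geq1$, and the case $m=0$ is trivial. Now let $m=-\nu$ with
$\nu\geq1$. The same estimate with $r_1$ and $r_2$ interchanged gives
\[
D_{r_1}(1-\nu)+D_{r_2}(1+\nu)\geq\nu(\nu-1).
\]
Since $r_3<1$, Lemma~\ref{l:D} also gives $D_{r_3}(-\nu)\geq2\nu$. The total is at least
$\nu(\nu+1)=m(m-1)$, as required.
\end{proof}

We now turn to the manifolds $Y_n$, and recall what has to be shown.

\medskip\noindent{\bf Theorem~\ref{t:existence}.}
{\it For every odd $n\geq3$, each of $Y_n$ and $-Y_n$ has a negative filling which is sharp at the
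spin structure.}

\begin{proof}
Let $P_n$ be the plumbing bounded by $Y_n$ and let $\Lambda_n$ be its lattice, which has rank $5$.
The three legs have strings $(2)$, $(2,2)$ and $(n)$. Call $u$ the vertex of the first leg and $z_n$
the vertex of the third.

Attach to $P_n$ a 2--handle along each of $n-3$ meridians of the circle representing $z_n$, with
framing $-1$. This produces a cobordism $W$ from $Y_n$ to $Y_3$ such that
\[
P_n\cup W\cong P_3\#(n-3)\overline{\mathbb{CP}}{}^2.
\]
In particular, $W$ is negative definite with $b_2(W)=n-3$. The inclusion
$\Lambda_n\subset\Lambda_3\oplus\Z^{n-3}$ sends $z_n$ to $z_3+e_1+\cdots+e_{n-3}$, where the $e_i$ are
the exceptional classes, and sends each of the other vertices to its counterpart.

The vector $u+z_3$ is characteristic in $\Lambda_3$, as one checks on the five vertices. Hence
$\kappa=u+z_n$ is characteristic in $\Lambda_3\oplus\Z^{n-3}$, and there is a Spin$^c$ structure $\ts$
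on $P_n\cup W$ with $c_1(\ts)$ Poincar\'e dual to $\kappa$. As $\kappa$ is carried by the interior of
$P_n$, the class $c_1(\ts)$ vanishes on $W$. Thus $\ts$ restricts to the spin structure $\s_0$ on
$Y_n$ and to the spin structure on $Y_3$.

The knot $K_3$ is ribbon, so $Y_3$ bounds a $\Z/2\Z$--homology ball $B$, and its spin structure
extends over $B$. Therefore $V=W\cup(-B)$ is a negative filling of $-Y_n$ with $b_2(V)=n-3$, and
$\s_0$ has an extension to $V$ with $c_1^2=0$. Since $\kappa\cdot\kappa=n+2$,
Inequality~\eqref{e:OS} for $P_n$ and for $V$ reads
\[
3-n\leq4\,d(Y_n,\s_0)\qquad\text{and}\qquad n-3\leq4\,d(-Y_n,\s_0).
\]
The right--hand sides add up to zero, so both inequalities are equalities.
\end{proof}

\section{Nonexistence of rational homology balls}\label{s:nonexistence}

This section is devoted to Theorem~\ref{t:nonexistence}, which we deduce from two lemmas on
embeddings into the standard positive definite lattice $\Z^N$. The \emph{support} of a set of vectors
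of $\Z^N$ is the set of coordinates on which at least one of them is non--zero. The \emph{chain} of
$r\in\Q\cap(0,1)$ is the lattice spanned by a leg with string $(a_1,\ldots,a_n)$, where
$1/r=[a_1,\ldots,a_n]$. We quote two results of Lecuona and Lisca.
\begin{itemize}
\item[(C1)] \cite[Lemma~3.1]{LL} Suppose that $r+s=1$ and that the orthogonal sum of the chains of $r$
and $s$ is embedded in $\Z^N$, in such a way that the supports of the two first vertices intersect.
Then the number of coordinates in the support of the image equals the total number of vertices.
\item[(C2)] \cite[Lemma~3.2]{LL} If $r+s>1$, the chains of $r$ and $s$ have initial segments which are
the chains of numbers $r_0$ and $s_0$ with $r_0+s_0=1$.
\end{itemize}
The first lemma is implicit in the proof of~\cite[Lemma~3.3]{LL}; see also~\cite{IM}.

\begin{lem}\label{l:legs}
Let $Y(1-k;r_1,\ldots,r_k)$ be of deficient type, and let $\Lambda\subset\Z^N$ be an embedding of its
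plumbing lattice. Then there are indices $i\neq j$ such that the supports of $v^i_1$ and $v^j_1$
intersect and $r_i+r_j\leq1$.
\end{lem}

\begin{proof}
The support of $v_0$ has at most $k-1$ elements, and it meets the support of each of the $k$ vectors
$v^l_1$. So the supports of $v^i_1$ and $v^j_1$ intersect for some $i\neq j$.

Suppose that $r_i+r_j>1$, and consider the initial segments of the two legs provided by (C2). At least
one of them is proper, say the segment $v^i_1,\ldots,v^i_p$. Let $U$ be the support of the union of
the two segments. By (C1), their vertices form a basis of $\Q^U$. Let $w\in\Z^U$ be the orthogonal
projection of $v^i_{p+1}$. Then $w\cdot v^i_p=-1$, and $w$ is orthogonal to all the other vertices of
this basis. Hence $w\cdot w$ is the last diagonal entry of the inverse of the Gram matrix of
$v^i_1,\ldots,v^i_p$, namely
\[
w\cdot w=\frac1{[a^i_p,\ldots,a^i_1]}\in(0,1).
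\]
This is impossible, because $w$ has integer coordinates.
\end{proof}

\begin{lem}\label{l:missed}
Let $Y$ be of deficient type, and let $\Lambda$ be its plumbing lattice. For every embedding
$\Lambda\subset\Z^N$ there is a short characteristic covector $c\in\Lambda^*$ which is not the
restriction of any vector $\chi\in\{\pm1\}^N$.
\end{lem}

\begin{proof}
Number the legs so that the indices given by Lemma~\ref{l:legs} are $1$ and $2$. Put $u=v^1_1$ and
$w=v^2_1$, and let $c$ be the covector of Theorem~\ref{t:covector}. Suppose that
$\chi\in\{\pm1\}^N$ restricts to $c$. Then
\[
\sum_{i=1}^Nu_i(u_i-\chi_i)=u\cdot u-c(u)=0,\qquad
\sum_{i=1}^Nw_i(w_i+\chi_i)=w\cdot w+c(w)=0.
\]
All the summands are non--negative, so $u_i\in\{0,\chi_i\}$ and $w_i\in\{0,-\chi_i\}$ for every $i$.
It follows that $-u\cdot w$ is the number of coordinates common to the supports of $u$ and $w$, which
is positive. But $u$ and $w$ lie on different legs, so they are orthogonal.
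\end{proof}

It remains to prove the following statement from the introduction.

\medskip\noindent{\bf Theorem~\ref{t:nonexistence}.}
{\it Let $Y$ be of deficient type.
\begin{enumerate}
\item $-Y$ has no sharp negative filling.
\item Suppose that $|H_1(Y)|$ is square--free. Let $Y'$ be a rational homology sphere with a sharp
negative filling. Let $Y''$ be a rational homology sphere such that $|H_1(Y'')|$ is odd and coprime to
$|H_1(Y)|$, and which has a negative filling that is sharp at the spin structure. Then $Y\#Y'\#Y''$
bounds no rational homology ball.
\end{enumerate}}

\begin{proof}
Let $P$ be the plumbing bounded by $Y$. If (1) fails, let $X'$ be a sharp negative filling of $-Y$ and
put $X=P\cup X'$. If (2) fails, let $X'$ and $X''$ be the given fillings of $Y'$ and $Y''$, let $B$ be
a rational homology ball with boundary $Y\#Y'\#Y''$, and put
\[
X=(P\natural X'\natural X'')\cup(-B).
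\]
In both cases $X$ is closed and negative definite. By Donaldson's theorem~\cite{Do}, the group
$H_2(X;\Z)/\mathrm{Tors}$ with the opposite of the intersection form is isomorphic to $\Z^N$, where
$N=b_2(X)$. We obtain an embedding $\Lambda\subset\Z^N$. Let $c$ be the covector provided by
Lemma~\ref{l:missed}, let $\ts_P$ be the corresponding Spin$^c$ structure on $P$, and put
$\s=\ts_P|_Y$. Since $c$ is short,
\begin{equation}\label{e:P}
c_1(\ts_P)^2+b_2(P)=4\,d(Y,\s).
\end{equation}

We claim that $\ts_P$ extends to a Spin$^c$ structure $\ts$ on $X$ with
\begin{equation}\label{e:closed}
c_1(\ts)^2+N=0.
\end{equation}
This will finish the proof. Indeed, $c_1(\ts)$ defines a characteristic vector $\chi\in\Z^N$ which
restricts to $c$. Its coordinates are odd, and $\chi\cdot\chi=N$ by~\eqref{e:closed}. So
$\chi\in\{\pm1\}^N$, against the choice of $c$.

In case (1), choose an extension of $\s$ to $X'$ which realizes equality in~\eqref{e:OS}, and glue it
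to $\ts_P$. Then~\eqref{e:closed} follows from~\eqref{e:P} and $d(-Y,\s)=-d(Y,\s)$.

In case (2) we first extend $\s$ over $B$. The square of the index of $\Lambda$ in
$(\Lambda\otimes\Q)\cap\Z^N$ divides $\det\Lambda=|H_1(Y)|$, which is square--free. Hence $\Lambda$ is
primitive, and the restriction map $\Z^N\to\Lambda^*$ is onto. The characteristic vectors of $\Z^N$
form a coset of $2\Z^N$, and the characteristic covectors of $\Lambda$ form a coset of $2\Lambda^*$.
Thus $c$ is the restriction of a characteristic vector. Every characteristic vector is, modulo torsion,
the first Chern class of a Spin$^c$ structure on $X$. So $\ts_P$ extends over $X$, and in particular
there is a Spin$^c$ structure $\mathfrak u$ on $B$ whose component on the summand $Y$ of $\partial B$
is $\s$.

Next we adjust $\mathfrak u$ on $Y''$. Since $|H_1(Y'')|$ is odd and coprime to $|H_1(Y)|$, there is an
integer $\mu$ with
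\[
\mu\equiv0\pmod{|H_1(Y)|},\qquad 2\mu+1\equiv0\pmod{|H_1(Y'')|}.
\]
Set $\ts_B=\mathfrak u+\mu\,c_1(\mathfrak u)$, so that $c_1(\ts_B)=(2\mu+1)\,c_1(\mathfrak u)$. By the
first congruence, $\ts_B|_{\partial B}=\s\#\s'\#\s''$ for some $\s'$ on $Y'$ and $\s''$ on $Y''$. By the
second, $c_1(\s'')=0$, so $\s''$ is the spin structure. By hypothesis, $\s'$ and $\s''$ have extensions
to $X'$ and $X''$ which realize equality in~\eqref{e:OS}. Gluing them to $\ts_P$ and $\ts_B$, we obtain
a Spin$^c$ structure $\ts$ on $X$ such that
\[
c_1(\ts)^2+N=4\bigl(d(Y,\s)+d(Y',\s')+d(Y'',\s'')\bigr)=4\,d(\partial B,\ts_B|_{\partial B})=0.
\]
This proves the claim.
\end{proof}

\end{document}
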